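\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\KM}{K^{\mathrm{M}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The divisible case for smooth pro-$\ell$ groups]
{The divisible case of the Milnor--Kato conjecture\\
for smooth pro-$\ell$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a prime number $\ell$. For a profinite group $G$ we put
$H^n(G)=H^n(G,\Z/\ell)$, and we call a product of $n$ elements of
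$H^1(G)$ a \emph{symbol} of degree $n$. Let $F$ be a field of
characteristic different from $\ell$, with absolute Galois group $G_F$.
The Milnor--Kato conjecture, now the \emph{norm residue theorem} of
Voevodsky and Rost~\cite{Voev1,Voev2}, says that the map
$$
 \KM_n(F)/\ell\longrightarrow H^n(G_F,\mu_\ell^{\otimes n})
$$
is bijective. It is proved by induction on the degree, and the inductive
step rests on the \emph{divisible case}: if $G_F$ is a pro-$\ell$ group,
the conjecture is known in degree $n$, and $\KM_{n+1}(F)$ is
$\ell$-divisible, then $H^{n+1}(G_F)=0$. This case is due to Voevodsky.
Positselski~\cite[Theorem~1]{Pos} found an elementary proof, which needs
the conjecture in degree $n$ only for the finite extensions of $F$. It
combines an exact sequence in the cohomology of profinite groups with
arguments that are specific to fields, namely the Steinberg relation, the
transfers in Milnor K-theory, and lemmas of Bass--Tate and Suslin.

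De Clercq and Florence~\cite{DCF0,DCF1} have proposed that Kummer theory
alone should account for the norm residue theorem. Let us call a
pro-$\ell$ group $G$ \emph{smooth} if there is a continuous action of $G$
on $\Z/\ell^2$, denoted by $\Z/\ell^2(1)$, such that
$$
 H^1(U,\Z/\ell^2(1))\longrightarrow H^1(U)
$$
is surjective for every open subgroup $U\subset G$. (This is a
$(1,1)$-cyclotomic pair in the terminology of~\cite{DCF1}.) In the form
given in~\cite{Qua}, where lifts modulo all powers of $\ell$ are required,
their Smoothness Conjecture predicts that the cohomology of such a group is
spanned by corestrictions of symbols. It has been verified for analytic
groups~\cite{Qua} and for right-angled Artin groups~\cite{SZ}. Merkurjev
and Scavia~\cite{MSc} derived the vanishing of triple Massey products from
the same formal version of Hilbert's Theorem~90. A proof of the vanishing
of the higher Bockstein maps for smooth groups is announced
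in~\cite{DCF3}; we make no use of it.

We show that the divisible case holds for every smooth group, in every
degree and at every prime.

\begin{theorem}\label{main}
Let $G$ be a smooth pro-$\ell$ group and $n\ge1$ be an integer. Suppose
that for every open subgroup $U\subset G$ the group $H^n(U)$ is spanned by
corestrictions of symbols from open subgroups of $U$. Assume that either
\begin{enumerate}
\item[(i)] $H^n(G)$ is spanned by symbols, and all symbols of degree $n+1$
vanish in $H^{n+1}(G)$; or
\item[(ii)] all symbols of degree $n+1$ in the cohomology of open
subgroups have zero corestriction to $G$.
\end{enumerate}
Then $H^{n+1}(G)=0$, that is, $G$ has cohomological dimension at most $n$.
\end{theorem}

Positselski's theorem is the case~(i) with $G=G_F$. In general there is no
field behind $G$, so neither Milnor K-theory nor the norm residue theorem
is available.

Theorem~\ref{main} follows from a vanishing criterion which allows
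arbitrary coefficients and a relative situation. For a free
$\Z/\ell^2$-module $T$ we write $\bar T=T/\ell T$. The \emph{Bockstein
maps} are the connecting maps of the sequence
$0\to\bar T\to T\to\bar T\to0$.

\begin{theorem}\label{coeff}
Let $\cG\to G$ be a surjective homomorphism from a profinite group to a
smooth pro-$\ell$ group. Denote by $P$ its kernel and by $\wt U$ the
preimage of a subgroup $U\subset G$. Let $T$ be a discrete $\cG$-module
which is free over $\Z/\ell^2$, and let $n\ge0$. Suppose that the
Bockstein map $H^n(\wt U,\bar T)\to H^{n+1}(\wt U,\bar T)$ vanishes for
every open subgroup $U\subset G$. Then the following conditions are
equivalent:
\begin{enumerate}
\item[(a)] the restriction map
$H^{n+1}(\cG,\bar T)\to H^{n+1}(P,\bar T)$ is injective;
\item[(b)] for every open normal subgroup $U\subset G$, the products
$H^1(U)\cup H^n(\wt U,\bar T)$ have zero corestriction to $\cG$.
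\end{enumerate}
If $H^n(\cG,\bar T)$ restricts to zero on the preimage of the Frattini
subgroup $\Phi(G)$, then they are also equivalent to
\begin{enumerate}
\item[(c)] $H^1(G)\cup H^n(\cG,\bar T)=0$.
\end{enumerate}
\end{theorem}

For $\cG=G$, condition~(a) says that $H^{n+1}(G,\bar T)=0$. This vanishing
passes to open subgroups, so in this case the assumption on the Bockstein
maps is itself necessary for~(a).

The proof has two ingredients, one about modules over finite groups and
one about the finite quotients of smooth groups. We call a discrete module
$A$ over a profinite group \emph{admissible} if it is free over
$\Z/\ell^2$ and the map $A^U\to\bar A^U$ is surjective for every open
subgroup $U$. This is the analogue modulo $\ell^2$ of a coflasque
lattice~\cite{CTS}. Let $\Gamma$ be a finite $\ell$-group and $Z$ be a
central subgroup of order $\ell$. We say that the extension
$\Gamma\to\Gamma/Z$ is \emph{tame} if the preimage of every elementary
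abelian subgroup of $\Gamma/Z$ either is abelian or, when $\ell=2$,
contains an elementary abelian subgroup of index~$2$. The sum of the
elements of a finite group $C$ is denoted by $N_C$.

\begin{proposition}\label{key}
Let $\Gamma\to\Gamma/Z$ be a tame extension and $A$ be an admissible
$\Gamma$-module. If $\bar A^Z$ is free over $\F_\ell[\Gamma/Z]$, then so
is its submodule $N_Z\bar A$.
\end{proposition}

An open normal subgroup $V$ of a pro-$\ell$ group $G$ will be called
\emph{accessible} if there is a chain
$G=V_0\supset V_1\supset\dots\supset V_k=V$ of normal subgroups of $G$
with $[V_j:V_{j+1}]=\ell$ such that all the extensions
$G/V_{j+1}\to G/V_j$ are tame.

\begin{proposition}\label{access}
Every open subgroup of a smooth pro-$\ell$ group contains an accessible
subgroup.
\end{proposition}

The two theorems are deduced from these propositions in
section~\ref{sec-deduce}, and the propositions are proved in
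sections~\ref{sec-key} and~\ref{sec-access}. In section~\ref{sec-fields}
we apply Theorem~\ref{coeff} to arbitrary fields, which need not contain
the roots of unity. In section~\ref{sec-limits} we show that the
smoothness assumption cannot be dropped from Theorem~\ref{coeff}, and that
the products in~(b) need not span the kernel in~(a). We do not prove the
Smoothness Conjecture, and we have not been able to decide whether~(b)
implies~(a) without the assumption on the Bockstein maps.

\section{Cup Products and Free Modules}\label{sec-deduce}

Put $R=\Z/\ell^2$. All modules are discrete, and none is assumed to be
finitely generated.

An $R$-module $A$ is free if and only if the kernel of the multiplication
by $\ell$ is $\ell A$, and free $R$-modules are injective. Suppose that a
group $S$ acts on a free $R$-module $A$ and that $A^S\to\bar A^S$ is
surjective. If $\ell a$ is invariant, then so is the class $\bar a$, hence
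$\ell a\in\ell A^S$. Therefore $A^S$ is free over $R$, with reduction
$\bar A^S$. In particular, if $A$ is an admissible $G$-module and $V$ is
an open normal subgroup, then $A^V$ is an admissible $G/V$-module.

Let $\Gamma$ be a finite $\ell$-group and $M$ be an
$\F_\ell[\Gamma]$-module. If $M\ne0$, then $M^\Gamma\ne0$. The module $M$
is free if and only if it is injective, if and only if
$H^1(\Gamma,M)=0$, and if and only if $M^\Gamma=N_\Gamma M$;
see~\cite[Chapter~IX]{Serre}. Given a normal subgroup $C\subset\Gamma$,
the inflation-restriction sequence shows that $M$ is free whenever $M$ is
free over $C$ and $M^C$ is free over $\Gamma/C$. The converse is clear.

The next lemma is a small part of~\cite[Proposition~2]{Pos}.

\begin{lemma}\label{cyc}
Let $A$ be an admissible module over a profinite group $V$. Let
$\omega\in H^1(V)$ be a nonzero character with kernel $V'$, and put
$Z=V/V'$. For $x\in\bar A^V$, one has $\omega\cup x=0$ in
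$H^1(V,\bar A)$ if and only if $x\in N_Z\bar A^{V'}$.
\end{lemma}

\begin{proof}
Let $z\in Z$ be the element with $\omega(z)=1$. The cocycle
$g\mapsto\omega(g)x$ is a coboundary if and only if
$x\in(z-1)\bar A^{V'}$. Since $N_Z=(z-1)^{\ell-1}$ modulo $\ell$, this
holds when $x$ is a norm. Conversely, let $x=(z-1)\bar a$ with
$a\in A^{V'}$, and lift $x$ to an element $\tilde x\in A^V$. Then
$\tilde x=(z-1)a+\ell b$ for some $b\in A^{V'}$. Applying $N_Z$, we get
$\ell\tilde x=\ell N_Zb$, and so $x=N_Z\bar b$.
\end{proof}

Now let $A$ be an admissible module over a pro-$\ell$ group $G$. We call
an open normal subgroup $V\subset G$ \emph{good} if $\bar A^V$ is free
over $\F_\ell[G/V]$. The group $G$ itself is good.

\begin{lemma}\label{step}
Let $V\supset V'$ be open normal subgroups of $G$ such that $[V:V']=\ell$
and $G/V'\to G/V$ is tame. Let $\omega\in H^1(V)$ be a character with
kernel $V'$. If $V$ is good and $\omega\cup x=0$ in $H^1(V,\bar A)$ for
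all $x\in\bar A^G$, then $V'$ is good.
\end{lemma}

\begin{proof}
Put $Z=V/V'$. By Proposition~\ref{key} applied to $A^{V'}$, the submodule
$K=N_Z\bar A^{V'}$ of $\bar A^V$ is free over $G/V$. Hence it is a direct
summand. It contains $\bar A^G$ by Lemma~\ref{cyc}, so a complement to it
has no invariants and must be zero. Thus $K=\bar A^V$, which means that
$\bar A^{V'}$ is free over $Z$. As its $Z$-invariants are free over $G/V$,
it is free over $G/V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coeff}]
The characters of $U$ vanish on $P$. By the double coset formula, the
corestrictions in~(b) therefore restrict to zero on $P$, and (a)
implies~(b). Clearly (b) implies~(c).

To prove the converse implications, we first shift the degree. The
standard embedding of $T$ into the module of continuous functions
$\cG\to T$ splits over $R$. Iterating it, we obtain an exact sequence of
$\cG$-modules, all of them free over $R$,
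$$
 0\longrightarrow T\longrightarrow J^0\longrightarrow\dots\longrightarrow
 J^{n-1}\longrightarrow T'\longrightarrow0,
$$
in which the $J^i$ and their reductions are acyclic for all closed
subgroups $S\subset\cG$. The connecting maps
$$
 \delta\colon H^i(S,\bar T')\longrightarrow H^{n+i}(S,\bar T)
$$
are bijective for $i\ge1$ and surjective for $i=0$. Up to sign, they
commute with restrictions, corestrictions, cup products and Bockstein
maps. So our assumption shows that $T'^{\,\wt U}\to\bar T'^{\,\wt U}$ is
surjective for all open $U\subset G$. Passing to the union over $U$, we
see that $A=T'^{\,P}$ is an admissible $G$-module with
$\bar A=\bar T'^{\,P}$. Inflation followed by $\delta$ gives injective
maps
\begin{equation}\label{infl}
 H^1(U,\bar A)\longrightarrow H^{n+1}(\wt U,\bar T),
\end{equation}
which commute with restrictions and corestrictions and take
$\omega\cup x$ to $\pm\omega\cup\delta x$ for $\omega\in H^1(U)$ and
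$x\in\bar A^U$. The image of~\eqref{infl} is the kernel of the restriction
to $P$. Thus (a) means that $H^1(G,\bar A)=0$.

It suffices to prove the following assertion.
\begin{enumerate}
\item[$(*)$] If $V$ is good and $\omega\in H^1(V)$ is $G$-invariant, then
$\omega\cup x=0$ in $H^1(V,\bar A)$ for all $x\in\bar A^G$.
\end{enumerate}
Indeed, the character $\omega$ in Lemma~\ref{step} is $G$-invariant,
because $V/V'$ is central in $G/V'$. So $(*)$ implies that every
accessible subgroup is good. By Proposition~\ref{access}, each class in
$H^1(G,\bar A)$ is then inflated from a group $H^1(G/V,\bar A^V)$ with $V$
good, and such a group is zero.

Assume (b). Since $V$ is good, we have $x=N_{G/V}\,y$ for some
$y\in\bar A^V$. Then
$$
 \omega\cup x=\sum_{g\in G/V}g\omega\cup gy
 =\res^G_V\cor_V^G(\omega\cup y)=0.
$$

Now assume (c) together with the condition on the Frattini subgroup. We
claim that $V\cap W$ is good whenever $V$ is good and $W\supset\Phi(G)$ is
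an open subgroup. As $W$ is a finite intersection of kernels of
characters, we may suppose that $W$ is the kernel of a character
$\chi\in H^1(G)$ which is nonzero on $V$. Then
$G/(V\cap W)\simeq G/V\times\Z/\ell$ is a tame extension of $G/V$. By~(c)
we have $\chi\cup\bar A^G=0$, so Lemma~\ref{step} proves the claim.

Let $V$, $\omega$ and $x$ be as in $(*)$. The class $\delta x$ vanishes on
the preimage of $\Phi(G)$, hence on $\wt W$ for some open subgroup
$W\supset\Phi(G)$. Put $V_1=V\cap W$. By the injectivity of~\eqref{infl},
the class $\omega\cup x$ restricts to zero on $V_1$. So it comes from
$H^1(V/V_1,\bar A^{V_1})$, which is zero because $V_1$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cG=G$ and $T=\Z/\ell^2(1)^{\otimes n}$, so that $\bar T=\Z/\ell$.
By smoothness, every symbol of degree $n$ of an open subgroup lifts to a
class with coefficients in $T$, and so do its corestrictions. Therefore
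the Bockstein maps in degree $n$ vanish. In the case~(i), the group
$H^n(G)$ restricts to zero on $\Phi(G)$, and condition~(c) of
Theorem~\ref{coeff} holds. In the case~(ii), the projection formula shows
that $H^1(U)\cup H^n(U)$ is spanned by corestrictions of symbols of degree
$n+1$, so condition~(b) holds.
\end{proof}

\begin{remark}
Smoothness entered the proof of Theorem~\ref{coeff} only through
Proposition~\ref{access}. The conclusion of that proposition, and hence
the theorem, also holds when $G$ is an abelian pro-$\ell$ group or a
dihedral $2$-group.
\end{remark}

\section{Norms in Tame Central Extensions}\label{sec-key}

In this section we prove Proposition~\ref{key}. Let $\Gamma$ be a finite
$\ell$-group with a central subgroup $Z=\langle z\rangle$ of order $\ell$,
and let $A$ be an admissible $\Gamma$-module such that $\bar A^Z$ is free
over $\Gamma/Z$. These assumptions are inherited by the subgroups of
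$\Gamma$ containing $Z$. Put
$$
 K=N_Z\bar A,\qquad B=A/A^Z,\qquad \pi=z-1.
$$
Since $A^Z$ is free over $R$, it is a direct summand of the $R$-module
$A$. So $B$ is free over $R$, and $\bar B=\bar A/\bar A^Z$. The element
$N_Z$ annihilates $B$.

Let $\zeta$ be a root of unity of order $\ell^k$, where $k\ge1$. Then
$\Z[\zeta]/\ell^2$ is a local Artinian principal ideal ring, so every
module over it is a direct sum of cyclic modules. The only nonzero cyclic
module which is free over $R$ is the ring itself. Hence \emph{a
$\Z[\zeta]/\ell^2$-module which is free over $R$ is free.} In particular,
$B$ is a free module over the ring
$$
 O=R[Z]/(N_Z),
$$
which corresponds to $k=1$. This ring is self-injective,
$\ell O=\pi^{\ell-1}O$, and the powers of $\pi$ vanish starting exactly
from $\pi^{2\ell-2}$.

\begin{lemma}\label{KB}
The map $N_Z$ induces an isomorphism of $\Gamma$-modules
$B/\pi B\simeq K$. If $\Gamma$ is cyclic, then $K$ is free over
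$\Gamma/Z$.
\end{lemma}

\begin{proof}
We have $B/\pi B=\bar A/(\bar A^Z+\pi\bar A)$, and $N_Z=\pi^{\ell-1}$ on
$\bar A$. So $N_Z$ induces a surjection $B/\pi B\to K$. If
$\pi^{\ell-1}\bar a=0$, then $\pi^{\ell-2}\bar a\in\bar A^Z$, which means
that $\pi^{\ell-2}$ annihilates the image $\bar b$ of $\bar a$ in
$\bar B$. As $\bar B$ is free over $\F_\ell[\pi]/(\pi^{\ell-1})$, it
follows that $\bar b\in\pi\bar B$. This proves the injectivity.

If $\Gamma$ is cyclic of order $\ell^k$, then
$R[\Gamma]/(N_Z)\simeq\Z[\zeta]/\ell^2$, so $B$ is free over this ring.
Hence $B/\pi B$ is free over
$R[\Gamma]/(N_Z,\pi)=\F_\ell[\Gamma/Z]$.
\end{proof}

The main case is the following one. Its proof uses the classical relation
between the norms from the subgroups of $\Z/\ell\times\Z/\ell$.

\begin{lemma}\label{bicyc}
If\/ $\Gamma=Z\times\langle g\rangle$ with $g$ of order $\ell$, then $K$
is free over $\langle g\rangle$.
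\end{lemma}

\begin{proof}
For $0\le i<\ell$ put $C_i=\langle gz^i\rangle$. The module $A^Z$ is an
extension of two copies of $\bar A^Z$, which is free over $\F_\ell[C_i]$.
So $H^1(C_i,A^Z)=0$ and $B^{C_i}=A^{C_i}/A^\Gamma$. Both $A^{C_i}$ and
$A^\Gamma$ are free over $R$, hence so is $B^{C_i}$. It follows that
$B^{C_i}$ is a free, and therefore injective, $O$-module.

The ring $\Lambda=O[\langle g\rangle]$ is local, Artinian and
self-injective. So an injective hull $J$ of the $\Lambda$-module $B$ is
free. On $J^{C_i}$ the element $g$ acts as $z^{-i}$. Thus every nonzero
$O$-submodule of $J^{C_i}$ is a $\Lambda$-submodule and meets $B$. In
other words, $J^{C_i}$ is an essential extension of the injective
$O$-module $B^{C_i}$, and so $J^{C_i}=B^{C_i}$. In particular,
$N_{C_i}J\subset B$ for all $i$. In the ring $\Lambda$ we have
$$
 \sum_{i=0}^{\ell-1}N_{C_i}=\ell+(g+\dots+g^{\ell-1})N_Z=\ell,
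$$
and we conclude that $\ell J\subset B$.

Denote by $J[\pi]$ and $B[\pi]$ the kernels of $\pi$. Since
$2\ell-3\ge\ell-1$, we have
$$
 J[\pi]=\pi^{2\ell-3}J\subset\pi^{\ell-1}J=\ell J\subset B,
$$
hence $B[\pi]=J[\pi]$. Both modules $B$ and $J$ are free over $O$, so the
multiplication by $\pi^{2\ell-3}$ gives
$$
 K\simeq B/\pi B\simeq B[\pi]=J[\pi]\simeq J/\pi J.
$$
The last module is free over $\Lambda/\pi=\F_\ell[\langle g\rangle]$.
\end{proof}

\begin{lemma}\label{dihedral}
If\/ $\Gamma$ is the dihedral group of order $8$, then $K$ is free over
$\Gamma/Z$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be involutions generating $\Gamma$. On $B$ we have $z=-1$
and $st=-ts$. The module $K\simeq\bar B$ is free over $\langle s\rangle$
and over $\langle t\rangle$ by Lemma~\ref{bicyc}. We will show that every
invariant element of $\bar B$ is a norm from $\Gamma/Z$.

Such an element is the class $\bar u$ of some $u\in(1+t)B$. Then $tu=u$
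and $t(su)=-su$. As $\bar u$ is invariant, $u+su=2w$ for some $w\in B$.
We get $2(1+t)w=2u$ and $2sw=2w$. Since $B$ is free over $R$, this means
that $(1+t)\bar w=\bar u$ and $s\bar w=\bar w$. Hence
$\bar w=(1+s)\bar v$ for some $\bar v\in\bar B$, and
$\bar u=(1+t)(1+s)\bar v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Chouinard's theorem~\cite{Cho}, a module over the group algebra of a
finite group, of any dimension, is projective if its restrictions to all
elementary abelian subgroups are projective. So we may assume that
$\Gamma$ is abelian, or that $\ell=2$ and $\Gamma$ has an elementary
abelian subgroup of index $2$. This class of groups is closed under
quotients, and we argue by induction on the order of $\Gamma$.

Suppose that $\Gamma$ has a central subgroup $C\ne Z$ of order $\ell$. By
Lemma~\ref{bicyc} applied to $Z\times C$, the module $K$ is free over $C$.
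Therefore
$$
 K^C=N_CK=N_ZN_C\bar A\subset N_Z\bar A^C\subset K^C,
$$
so $K^C=N_Z\bar A^C$. The $\Gamma/C$-module $A^C$ is admissible, and
$(\bar A^C)^Z=(\bar A^Z)^C$ is free over $\Gamma/ZC$. By induction, $K^C$
is free over $\Gamma/ZC$. Hence $K$ is free over $\Gamma/Z$.

Now suppose that $Z$ is the only central subgroup of order $\ell$. If
$\Gamma$ is abelian, then it is cyclic, and Lemma~\ref{KB} applies.
Otherwise $\ell=2$. Let $W$ be an elementary abelian subgroup of index $2$,
and choose $s\in\Gamma\setminus W$. The group $W^s$ of the elements of $W$
commuting with $s$ is central in $\Gamma$, so it has order at most $2$.
The endomorphism $w\mapsto[s,w]$ of $W$ has kernel $W^s$ and image
contained in $W^s$. Thus $|W|\le4$. It follows that $\Gamma$ is dihedral
of order $8$, and Lemma~\ref{dihedral} applies.
\end{proof}

\section{Finite Quotients of Smooth Groups}\label{sec-access}

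In this section we prove Proposition~\ref{access}. The point is that
smoothness allows one to confine the elements of order $\ell$ in suitable
finite quotients to an abelian subgroup, apart from some involutions when
$\ell=2$.

Let $G$ be a smooth pro-$\ell$ group and $\theta\colon G\to1+\ell R$ be
the character by which it acts on $\Z/\ell^2(1)$. Every character
$c\in H^1(U)$ of an open subgroup is the reduction of a cocycle
$U\to\Z/\ell^2(1)$. If $\theta$ is trivial on $U$, this cocycle is a
homomorphism. Put $H=\ker\theta$. Put $H^*=G$ if $\ell$ is odd, and
$H^*=H$ if $\ell=2$.

Let $U\subset H$ be an open normal subgroup of $G$. We say that an
accessible subgroup $V\subset U$ \emph{guards} $U$ if the group $U/V$ is
elementary abelian and contains all the elements of order $\ell$ of
$H^*/V$. In this case, for every elementary abelian subgroup
$\Sigma\subset G/V$,
\begin{equation}\label{index}
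 [\Sigma:\Sigma\cap(U/V)]\le[G:H^*].
\end{equation}
The right-hand side is $1$ for odd $\ell$ and at most $2$ for $\ell=2$.

\begin{lemma}\label{shrink}
Suppose that $V$ guards $U$. Then every open normal subgroup $V_1$ of $G$
with $\Phi(U)\subset V_1\subset V$ is accessible and guards $U$.
\end{lemma}

\begin{proof}
By induction we may assume that $[V:V_1]=\ell$. The group $U/V_1$ is
elementary abelian. By~\eqref{index}, the preimage in $G/V_1$ of an
elementary abelian subgroup of $G/V$ meets $U/V_1$ in a subgroup of index
at most $[G:H^*]$. So $G/V_1\to G/V$ is tame, and $V_1$ is accessible. An
element of order $\ell$ in $H^*/V_1$ has order $1$ or $\ell$ in $H^*/V$,
hence lies in $U/V_1$.
\end{proof}

\begin{lemma}\label{descend}
Let $U'\subset U\subset H$ be open normal subgroups of $G$ with
$[U:U']=\ell$. If $U$ is guarded by some subgroup, then so is $U'$.
\end{lemma}

\begin{proof}
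Let $V$ guard $U$. Choose a character $c\in H^1(U)$ with kernel $U'$ and
lift it to a homomorphism $\chi\colon U\to R$. As $c$ is $G$-invariant,
the finitely many differences $g\chi-\chi$, where $g\in G/U$, are
homomorphisms $U\to\ell R$.

When $\ell=2$, consider also the finitely many subgroups $S$ with
$U\subset S\subset G$ and $S/U'\simeq\Z/2\times\Z/2$. For each of them,
extend $c$ to a character of $S$ and lift the extension to a cocycle
$\chi_S\colon S\to\Z/4(1)$. The difference $\chi_S|_U-\chi$ is a
homomorphism $U\to2R$.

All these differences vanish on $\Phi(U)$. So there is an open normal
subgroup $V_1$ of $G$, with $\Phi(U)\subset V_1\subset V\cap U'$, on which
they all vanish. By Lemma~\ref{shrink}, it is accessible and guards $U$.
The restriction of $\chi$ to $V_1$ is $G$-invariant and takes values in
$\ell R$. It is nonzero, because $\chi(u^\ell)=\ell\chi(u)\ne0$ for
$u\in U\setminus U'$. Therefore $V_2=V_1\cap\ker\chi$ is normal in $G$ and
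has index $\ell$ in $V_1$. The group $U/V_2$ embeds into
$U/V_1\times R$, so it is abelian.

Let us check that $G/V_2\to G/V_1$ is tame. Let $\Sigma\subset G/V_1$ be
an elementary abelian subgroup and $D$ be its preimage in $G$. If
$D\subset U$, then $D/V_2$ is abelian. Otherwise~\eqref{index} shows that
$\ell=2$ and that $U$ has index $2$ in $S=DU$. The group $S/U'$ has
order~$4$ and contains an involution outside $U/U'$, coming from $\Sigma$.
So $S/U'\simeq\Z/2\times\Z/2$, and $\chi_S$ is defined. The elements
$d\in D$ with $\chi_S(d)\in2R$ form a subgroup $D_0\supset V_1$ of index
at most $2$ in $D$. For such an element we have $d^2\in V_1$ and
$$
 \chi(d^2)=\chi_S(d^2)=(1+\theta(d))\,\chi_S(d)=0,
$$
since both factors belong to $2R$. Thus $D_0/V_2$ has exponent $2$ and is
elementary abelian, as required.

So $V_2$ is accessible. For $u\in U$ we have $u^\ell\in V_1$, and
$u^\ell\in V_2$ if and only if $u\in U'$. Hence $U'/V_2$ is elementary
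abelian and contains all the elements of order $\ell$ of $U/V_2$. Finally,
an element of order $\ell$ in $H^*/V_2$ lies in $U/V_2$, because $V_1$
guards $U$. We conclude that $V_2$ guards $U'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{access}]
First we show that $H$ is guarded. If $H=H^*$, that is, if $\theta$ is
trivial or $\ell=2$, then $H$ has index at most $\ell$, so it is
accessible and guards itself. Otherwise $\ell$ is odd and
$\theta=1+\ell a$ with $0\ne a\in H^1(G)$. A cocycle $\gamma$ lifting $a$
satisfies
$$
 \gamma(gh)=\gamma(g)+\gamma(h)+\ell\,a(g)a(h).
$$
So $\chi(g)=\gamma(g)-\ell\,a(g)^2/2$ is a homomorphism $G\to R$
lifting $a$. For $V=\ker\chi$, the group $G/V$ is cyclic of order
$\ell^2$, and $H/V$ is its subgroup of order $\ell$. Hence $V$ is
accessible and guards $H$.

Every open subgroup of $G$ contains an open normal subgroup $U\subset H$.
It can be joined to $H$ by a chain of normal subgroups of $G$ with
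successive indices $\ell$. By Lemma~\ref{descend}, the subgroup $U$ is
guarded, and in particular it contains an accessible subgroup.
\end{proof}

\section{Applications to Galois Cohomology}\label{sec-fields}

Let $F$ be any field of characteristic different from $\ell$. Denote by
$F(\ell)$ the union of its finite Galois extensions of $\ell$-power
degree, and put $G_F(\ell)=\Gal(F(\ell)/F)$. The character by which $G_F$
acts on $\mu_{\ell^2}$ is a product $\theta\kappa$, where $\theta$ takes
values in $1+\ell R$ and $\kappa$ has order dividing $\ell-1$. Let
$T_{n,i}$ be the module $R$ with the action given by $\theta^n\kappa^i$.
Then $\bar T_{n,i}\simeq\mu_\ell^{\otimes i}$.

For every field $E\supset F$, the Bockstein map
\begin{equation}\label{bock}
 H^n(G_E,\bar T_{n,i})\longrightarrow H^{n+1}(G_E,\bar T_{n,i})
\end{equation}
vanishes. Indeed, the restriction to $E(\mu_\ell)$ is injective, and over
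this field we have $T_{n,i}\simeq\mu_{\ell^2}^{\otimes n}$. There the
cohomology in degree $n$ is spanned by symbols, which lift by Kummer
theory. The norm residue theorem is needed here only for $n\ge2$.

The character $\theta$ factors through $G_F(\ell)$, and $G_{F(\ell)}$ has
no nontrivial homomorphisms to $R$. So the case $n=1$, $i=0$
of~\eqref{bock} shows that $G_F(\ell)$ is smooth, whether or not $F$
contains $\mu_\ell$.

\begin{corollary}\label{fields}
Let $F\subset L$ be fields of characteristic different from $\ell$ such
that $L\cap F(\ell)=F$, and let $n\ge0$ and $i$ be integers. The
restriction map
$$
 H^{n+1}(G_L,\mu_\ell^{\otimes i})\longrightarrow
 H^{n+1}(G_{LF(\ell)},\mu_\ell^{\otimes i})
$$
is injective if and only if
$$
 \cor_{LE/L}\bigl(H^1(G_E,\Z/\ell)\cup
 H^n(G_{LE},\mu_\ell^{\otimes i})\bigr)=0
$$
for every finite Galois extension $E/F$ of $\ell$-power degree.
\end{corollary}

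\begin{proof}
Apply Theorem~\ref{coeff} to the surjection $G_L\to G_F(\ell)$ and the
module $T_{n,i}$.
\end{proof}

When $L=F$ has no extensions of degree prime to $\ell$, this is the
classical divisible case. The norm residue theorem also gives the result
directly when $L=F$ contains $\mu_\ell$. In the other cases it provides
generators of the cohomology over $L(\mu_\ell)$, but does not describe the
kernel in question.

For example, suppose that $F$ contains $\mu_\ell$ and that some nonzero
element of $\KM_{n+1}(L)/\ell$ dies over $LF(\ell)$. Then there are an
extension $E/F$ as above and a symbol $\{a,b_1,\dots,b_n\}$, with
$a\in E^*$ and $b_j\in(LE)^*$, whose transfer to $L$ is not divisible by
$\ell$. For another example, take $L=F$ arbitrary and $n=i=1$. If a Galois
$\ell$-extension splits some class of order $\ell$ in the Brauer group of
$F$, then some cyclic algebra of degree $\ell$ over a finite Galois
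$\ell$-extension of $F$ has nonsplit corestriction to $F$.

\section{The Limits of the Vanishing Criterion}\label{sec-limits}

The smallest central extension of a $2$-group which is not tame already
violates Theorem~\ref{coeff}.

\begin{proposition}\label{quaternion}
Let $\ell=2$ and let $\cG=G$ be the quaternion group of order $8$. For
every $n\ge0$ there is a $G$-module $T$, free over $\Z/4$, for which the
Bockstein maps in degree $n$ vanish on all subgroups and condition~(b) of
Theorem~\ref{coeff} holds, but $H^{n+1}(G,\bar T)\ne0$.
\end{proposition}

\begin{proof}
By passing to syzygies over $\Z/4[G]$, we may assume that $n=0$. Let
$Z=\{1,z\}$ be the center of $G$, and let $G$ act by left multiplication
on the ring $\mathcal H$ of Hurwitz quaternions. Since
$1+i+j+k\in2\mathcal H$, the $G/Z$-module $\mathcal H/2$ is annihilated by
the norm, so it is not free. Let $\iota\colon\mathcal H/2\to Y/2$ be its
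injective hull, where $Y$ is a free $\Z[G/Z]$-module. Consider the lattice
$$
 X=\{(y,h)\in Y\oplus\mathcal H:\ y\bmod2=\iota(h\bmod2)\},
$$
and put $T=X/4$.

The module $X^Z=2Y\oplus0$ is free over $\Z[G/Z]$, and the kernel of $N_Z$
on $X$ is $0\oplus2\mathcal H=(z-1)X$. Every nontrivial subgroup
$U\subset G$ contains $Z$, so $H^1(U,X)=0$ for all $U$. It follows that
$T$ is admissible and $\bar T^Z=X^Z/2\simeq Y/2$. Under this
isomorphism, $N_Z\bar T$ corresponds to $\iota(\mathcal H/2)$. This is a
proper submodule containing all the invariants. Hence $\bar T$ is not
free, $H^1(G,\bar T)\ne0$, and $\bar T^G\subset N_Z\bar T$.

As $\bar T^Z$ is free over $G/Z$, the restriction
$H^1(U,\bar T)\to H^1(Z,\bar T)$ is injective for all $U\supset Z$. If $U$
contains $Z$ properly, all its characters vanish on $Z$, and so
$H^1(U)\cup\bar T^U=0$. If $\omega\in H^1(Z)$ and $x\in\bar T^Z$, then
$\res^G_Z\cor_Z^G(\omega\cup x)=\omega\cup N_{G/Z}x$, which is zero by
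Lemma~\ref{cyc}. This proves~(b).
\end{proof}

One might hope to strengthen Theorem~\ref{coeff} by showing that the
corestrictions in~(b) span the kernel in~(a). This is false, as an example
of De Clercq~\cite{DC} shows. Take
$$
 F=\mathbb C((x_1))\cdots((x_{n+2})),\qquad \cG=G_F,\qquad
 G=G_F(\ell)\simeq\Z_\ell^{n+2}.
$$
Let $\Omega$ be the set of affine hyperplanes in $G/\Phi(G)$, and let $T$
be the quotient of the permutation module $R[\Omega]$ by the constants.
According to~\cite[Proposition~4.1]{DC}, the map
$H^{n+1}(\wt U)\to H^{n+1}(\wt U,\F_\ell[\Omega])$ is injective for all
open $U$. So $H^n(\wt U,\bar T)$ is a quotient of
$H^n(\wt U,\F_\ell[\Omega])$, and the Bockstein maps in degree $n$ vanish.
The kernel in~(a) is the whole group $H^{n+1}(\cG,\bar T)$.
By~\cite[Theorems~1.1 and~5.1]{DC}, this group is not spanned by
corestrictions of products with classes of degree~$1$.

There remains the assumption on the Bockstein maps. It is essential for
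the wider class of groups mentioned at the end of
section~\ref{sec-deduce}. Indeed, let $G=\Z/\ell$ with $\ell$ odd, and let
$M$ be the indecomposable $\F_\ell[G]$-module of dimension~$2$. Then
$H^1(G)\cup M^G=0$, while $H^1(G,M)\ne0$. For smooth groups we know of no
such example.

\begin{question}
Let $G$ be a smooth pro-$\ell$ group, $M$ be a discrete
$\F_\ell[G]$-module, and $n\ge0$. Suppose that the products
$H^1(U)\cup H^n(U,M)$ have zero corestriction to $G$ for all open
subgroups $U$. Does it follow that $H^{n+1}(G,M)=0$?
\end{question}

\end{document}
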